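\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PpC}{\mathrm{P}p\mathrm{C}}
\newcommand{\pCF}{p\mathrm{CF}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
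\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\LC}{LC}

\title[Galois covers and imaginaries]{Galois covers, imaginaries and unbounded pseudo $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the imaginaries of every formally $p$-adic pseudo $p$-adically closed field, with no boundedness hypothesis, no restriction on the number of valuations and no added constants. Each imaginary is coded by field elements and an imaginary of a structure that only sees the finite \'etale algebras and the sets of valuations at which two lattices agree. The same proof treats all formally real pseudo real closed fields. We also show that the geometric sorts do not code finite sets once there are two valuations. Thus the theorem of Montenegro and Rideau-Kikuchi on bounded fields holds in general only in its weak form, and we give sorts in which full elimination does hold.
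\end{abstract}

\maketitle

\section*{Introduction}

To classify the imaginaries of a structure is to list sorts in which every definable set has a canonical parameter. In a field with a local-global principle for rational points there are two visible sources of imaginaries. The local closures contribute their own, and the absolute Galois group contributes others. One would like to know that there is nothing else, and to know how the two sources combine.

Each source is understood separately. Hrushovski, Martin and Rideau \cite{HMR}, building on \cite{HHM}, showed that the imaginaries of $\mathbb{Q}_p$ are coded by field elements and lattices, the so-called geometric sorts. For pseudo algebraically closed fields, Hrushovski \cite{Hru} treated the bounded case, where there are finitely many extensions of each degree. Chatzidakis \cite{Cha} treated the unbounded case, in terms of imaginaries of the Galois group. In the presence of orders or valuations, all the results we know of assume that the field is bounded and add constants that control its Galois group. They are due to Montenegro \cite{Mon} for pseudo real closed fields, to Montenegro and Rideau-Kikuchi \cite{MR} for pseudo $p$-adically closed ($\PpC$) fields, and to Gonz\'alez Leandro \cite{Gon} for pseudo algebraically closed fields with finitely many independent valuations. The paper \cite{MR} is our starting point.

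Our main result, Theorem~\ref{main}, applies to every $\PpC$ field $K$ that has a $p$-adic valuation. (The other $\PpC$ fields are pseudo algebraically closed, and are covered by \cite{Cha}.) The valuations may form an infinite Boolean space $X$, as they do for the field of totally $p$-adic numbers. We attach to $K$ a Galois structure $\cG$, which is the category of finite \'etale $K$-schemes together with their geometric points at each $v\in X$. We then form a structure $\cP$ by adding to $\cG$ the lattices over the ring $\cO$ of elements integral at every $v$. The only structure put on the lattices is the map sending two of them to the set of valuations at which they agree. The theorem says that $K$ eliminates imaginaries in the field sort and the sorts of $\cP^\eq$. When $X$ is finite, this gives weak elimination in the geometric sorts and the sorts of $\cG^\eq$. For pseudo real closed fields, $\cG^\eq$ and the field sort give full elimination, however many orders there are (Theorem~\ref{real}). We do not analyse $\cG^\eq$ any further; as in \cite{Cha}, it is the part of the answer that depends on the Galois group.

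One might hope for a simpler statement, with the geometric sorts and $\cG^\eq$ side by side. This fails in two ways. With infinitely many valuations, even weak elimination can fail in those sorts (Corollary~\ref{weakfails}). With two or more valuations, full elimination always fails, because the quotient $K/(\mathbb{Z}+p\cO)$ is not coded (Proposition~\ref{two}). The second fact contradicts the main theorem of \cite{MR}, as stated in arXiv:1802.00256, for fields with at least two valuations. The gap is in the coding of finite sets (Remark~\ref{gap}). The weak elimination proved there is unaffected, and we recover it. We also repair the statement: bounded $\PpC$ fields eliminate imaginaries in the field sort and the sorts $\GL_m(K)/H$, where $H$ lies between $\GL_m(\cO)$ and its congruence subgroup of level $p$.

The proof does not use invariant types or the criterion of \cite{MR}. Instead it takes \cite{HMR} as an input and makes a definable set canonical in two steps. Generically, membership in a definable set is decided by the fibre of a Galois cover and by finitely many local conditions. We show that there is a smallest such cover, and then a coarsest system of local conditions at each valuation. Both steps come from one statement on rational points of twisted covers, Proposition~\ref{real-pt}, which takes the place of the amalgamation theorems of \cite{Hru,Cha,MR}.

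Several ingredients are classical. Twisting a cover is the field crossing argument of \cite{FJ}. Our description of types follows the pattern of the embedding lemmas in \cite{CDM,FJ,Jar}. Approximation theorems like Proposition~\ref{approx} appear in \cite{EJ,HJP,MR2}, and the definability of $\cO$ in \cite{Feh}; we prove the versions we need. Boolean values are used as in the Feferman--Vaught theorem, and imaginaries of products were studied by Derakhshan and Hrushovski \cite{DH}. The idea of coding a finite set of lattices by lattices of symmetric polynomials is Johnson's \cite{Joh}.

Section~\ref{S:abstract} works under two abstract hypotheses. After the preliminaries, we define $\cG$ and $\cP$ in Section~\ref{s:sorts}, study twisted covers in Section~\ref{s:covers} and describe types in Section~\ref{s:types}. The two canonical objects are built in Sections~\ref{s:smallest} and~\ref{s:coarsest}, and Section~\ref{s:crit} deduces a general elimination theorem. Section~\ref{S:PpC} turns to $\PpC$ fields. It checks the hypotheses (Section~\ref{s:prelim2}), gives the counterexamples (Sections~\ref{s:orth} and~\ref{s:counter}), deals with finite sets (Section~\ref{s:finite}) and ends with the main theorem and its real analogue (Section~\ref{s:main}).

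\section{Imaginaries and Galois covers}\label{S:abstract}

\subsection{Preliminaries}

A theory \emph{weakly eliminates imaginaries} in a family of sorts if every imaginary $e$ is definable over a finite tuple from these sorts that lies in $\acl^\eq(e)$. It \emph{eliminates imaginaries} in these sorts if the tuple can be found in $\dcl^\eq(e)$. We write $[d]$ for $\{1,\dots,d\}$.

Let $T_0$ be either the theory $\pCF$ of $\mathbb{Q}_p$ or the theory $\RCF$ of $\mathbb{R}$, in the language of rings. For $\pCF$, let $S_m$ be the sort of lattices of rank $m$, that is, $\GL_m$ of the field modulo $\GL_m$ of the valuation ring. For $\RCF$, let $S_m=[m]$. We use the following facts; in the $p$-adic case see \cite{Mac,vdD} and \cite[Theorem~2.6]{HMR}.

\begin{fact}\label{local}
\begin{enumerate}[label=(\roman*)]
\item $T_0$ eliminates quantifiers after adding predicates for the nonzero $n$-th powers. It has definable Skolem functions, and the definable closure of a subfield is its relative algebraic closure, an elementary submodel.
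\item Let $U$ be an irreducible variety over a field $A$ and $\varphi$ a formula over $A$. There is a dense open $U'\subseteq U$ over $A$ such that $\varphi$ defines a clopen subset of $U'(F)$ for every model $F\supseteq A$. If $U$ is smooth, every nonempty open subset of $U(F)$ meets $U'(F)$ and has a Zariski closure of dimension $\dim U$.
\item $T_0$ eliminates imaginaries in the field sort and the sorts $S_m$. Any finite product of sorts $S_m$ and finite sets embeds $\emptyset$-definably in one $S_m$.
\item Let $k_0$ be the prime model of $T_0$ and $G_0$ its absolute Galois group. For $F\models T_0$, the field $\ol F:=F\otimes_{k_0}\ol{k_0}$ is an algebraic closure of $F$, with Galois group $G_0$. For each $d$ there is a finite Galois extension $k_d$ of $k_0$ such that all polynomials of degree $d$ over $F$ split in $F\otimes_{k_0}k_d$.
\end{enumerate}
\end{fact}

By (i) and (iv) we can fix a $\emptyset$-definable rule that numbers by $[d]$ the roots in $\ol F$ of each monic separable polynomial of degree $d$ over $F$. We call it the \emph{standard numbering}.

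For a field $K$, let $X=X(K)$ be the Boolean space of completions of $T_0$ together with the diagram of $K$. For $v\in X$, let $K_v$ be the prime model of this completion. It is algebraic and rigid over $K$. An automorphism $\sigma$ of $K$ therefore induces a homeomorphism of $X$ and isomorphisms $K_v\to K_{\sigma v}$. A \emph{local formula} is a formula meant to be evaluated in the fields $K_v$. For such a formula and $a$ in $K$, put
\[\bv{\varphi(a)}=\{v\in X: K_v\models\varphi(a)\}.\]
These sets form the algebra $\B$ of clopen subsets of $X$. For a finite set $\Omega$, the set $\LC(\Omega)$ of locally constant maps $X\to\Omega$ is identified with a definable subset of $\B^\Omega$.

For the rest of this section, $K$ is a saturated field of large cardinality with $X\neq\emptyset$. ``Small'' means of smaller cardinality. We assume:
\begin{itemize}
\item[($\dagger$)] Let $V$ be a geometrically irreducible affine variety over $K$ and $\varphi$ a local formula over $K$. If, for every $v$, the points of $V(K_v)$ satisfying $\varphi$ are Zariski dense in $V$, then so are the points $a\in V(K)$ with $\bv{\varphi(a)}=X$.
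\item[($\star$)] The algebra $\B$ is interpretable in $K$ without parameters, in such a way that all the maps $a\mapsto\bv{\varphi(a)}$ are $\emptyset$-definable.
\end{itemize}

Let $S_m(K)$ be the set of families $(s_v)_{v\in X}$, with $s_v\in S_m(K_v)$, that are defined by one local formula over $K$. In the real case this is $\LC([m])$. In the $p$-adic case, ($\dagger$) applied to $\GL_m$ gives
\[S_m(K)=\GL_m(K)/\GL_m(\cO),\qquad \cO:=\{a\in K: v(a)\geq 0\text{ for all }v\}.\]
In both cases $S_m(K)$ is a sort of $K^\eq$, and ($\star$) extends to local formulas with parameters in it.

\subsection{The Galois sorts}\label{s:sorts}

\begin{definition}
A \emph{marked scheme} of degree $d$ is a finite \'etale $K$-scheme $T$ with a numbering of $T(\ol{K_v})$ by $[d]$ for each $v\in X$. We require that, for some (equivalently, any) presentation $T=\Spec K[t]/(f)$, these numberings differ from the standard ones by an element of $\LC(\Sym(d))$.

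The action of $G_0$ on the sets $T(\ol{K_v})$ gives an element of $\LC(\mathrm{Hom}(G_0,\Sym(d)))$, the \emph{monodromy} of $T$. A $K$-morphism $T\to T'$ of marked schemes gives an element of $\LC([d']^{[d]})$, its \emph{reading}. Two marked schemes are \emph{isomorphic} if some morphism between them has the identity as its reading.
\end{definition}

Let $E_d$ be the set of isomorphism classes $[T]$ in degree $d$. We write $[f]$ for the class of $\Spec K[t]/(f)$ with the standard numbering.

\begin{definition}
The \emph{Galois structure} $\cG$ has sorts $\B$ and $E_d$ for $d\geq 1$. It carries the Boolean operations, the monodromy maps and the relations ``$\beta$ is the reading of a morphism from $\xi$ to $\xi'$''. The structure $\cP$ is obtained by adding to $\cG$ the sorts $S_m(K)$ and the maps $(s,s')\mapsto\bv{s=s'}\in\B$, and nothing else.
\end{definition}

Morphisms between finite \'etale schemes are given by polynomials of bounded degree, and their readings are defined by local formulas. So by ($\star$), $\cG$ and $\cP$ are interpretable in $K$ without parameters. We regard $\cG^\eq\subseteq\cP^\eq$ as families of sorts of $K^\eq$.

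\begin{lemma}\label{rigid}
Let $T,T',T''$ be marked schemes. Let $q_i':T\to T'$ and $q_i'':T\to T''$ be two finite, jointly surjective families of morphisms, such that $q'_i$ and $q''_i$ have the same reading for each $i$. Then $[T']=[T'']$.
\end{lemma}

\begin{proof}
Pick $v\in X$. The two surjections from $\coprod_i T$ have the same fibres on $\ol{K_v}$-points. Hence there is a $K$-isomorphism $T'\to T''$ commuting with them, and its reading is the identity at every point of $X$.
\end{proof}

\subsection{Rational points of twisted covers}\label{s:covers}

Let $A$ be a subfield of $K$ and $U$ a smooth irreducible affine variety over $A$. A \emph{Galois cover} of $U$ is a monic $f\in A[U][t]$ with invertible discriminant such that $N=A(U)[t]/(f)$ is a Galois field extension of $A(U)$. After shrinking $U$, every finite Galois extension of $A(U)$ arises in this way. We write
\[W=\Spec A[U][t]/(f),\qquad \Gamma=\mathrm{Gal}(N/A(U)),\qquad \Pi=\Spec(N\cap\ol A).\]
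Then $W\to U$ is a $\Gamma$-torsor, and $W\to\Pi$ is $\Gamma$-equivariant with geometrically irreducible fibres. We mark $\Pi$ by presenting it with a polynomial over $A$.

A \emph{colouring} of $U$ is a family of maps $c_v:U(K_v)\to\Omega$, with $\Omega$ finite, that is defined by local formulas over $K$ and whose fibres are open. We call these fibres \emph{classes}. By Fact~\ref{local}(ii), openness can be arranged by shrinking $U$, provided that the formulas are over $A$ or that $U$ is geometrically irreducible. We do this without comment. For $z\in U(K)$ we get $c(z)\in\LC(\Omega)$, and we put
\[\inv_{f,c}(z)=([f(z)],c(z)).\]
This is a definable map from $U(K)$ to $\cG$.

For $z\in U(K_v)$, the standard numbering of $W_z(\ol{K_v})$ lets us read the action of $G_0$, the action of each element of $\Gamma$, and the map to $\Pi$. These finitely many data form the \emph{structural colouring} $c_f$, which is defined over $A$. A colouring \emph{refines} another if, at each $v$, each of its classes lies in a class of the other.

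\begin{proposition}\label{real-pt}
Let $c$ refine $c_f$. Let $T$ be a marked scheme of degree $\deg f$, and let $\beta\in\LC(\Omega)$ be such that all the classes $c_v^{-1}(\beta(v))$ are nonempty. These classes prescribe a monodromy, and readings for the elements of $\Gamma$ and for the map to $\Pi$. Assume that $T$ has this monodromy, and that these are the readings of $K$-morphisms $T\to T$ and $\lambda:T\to\Pi$.

Then $\inv_{f,c}(z)=([T],\beta)$ for some $z\in U(K)$. If $U$ is geometrically irreducible, the set of such $z$ is Zariski dense.
\end{proposition}

\begin{proof}
For $z\in U(K_v)$ of colour $\beta(v)$, let $\phi_z:T(\ol{K_v})\to W_z(\ol{K_v})$ be the bijection that preserves the numberings. By hypothesis it commutes with $G_0$, with $\Gamma$ and with the maps to $\Pi$. Looking at one such $z$, we see that $T$ is a $\Gamma$-torsor and that $\lambda$ is equivariant.

Let $V$ be the affine $K$-variety of pairs $(z,\phi)$, where $z\in U$ and $\phi:T\to W_z$ is $\Gamma$-equivariant and lies over $\Pi$. Fix $t_0\in T(\ol K)$. Evaluation at $t_0$ identifies $V_{\ol K}$ with the fibre of $W\to\Pi$ above $\lambda(t_0)$. So $V$ is geometrically irreducible and \'etale over $U$.

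For each $v$, the pairs $(z,\phi_z)$ with $c_v(z)=\beta(v)$ form a subset of $V(K_v)$, and one local formula defines it for all $v$. Its image in $U(K_v)$ is nonempty and open, so it is Zariski dense in $V$. By ($\dagger$), a Zariski dense set of points $(z,\phi)\in V(K)$ satisfy this formula at every $v$. For such a point, $c(z)=\beta$ and $\phi$ is an isomorphism of marked schemes.
\end{proof}

\begin{corollary}\label{mix}
Let $U$ be geometrically irreducible, let $c$ refine $c_f$ and let $z\in U(K)$. Let $\beta\in\LC(\Omega)$ be such that, at each $v$, the class of colour $\beta(v)$ is nonempty and contained in the structural class of $z$. Then the points $z'\in U(K)$ with $\inv_{f,c}(z')=([f(z)],\beta)$ are Zariski dense. In particular, every nonempty fibre of $\inv_{f,c}$ is Zariski dense.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{real-pt} to $T=W_z$.
\end{proof}

\subsection{Types}\label{s:types}

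Let $h$ be an automorphism of $\cG$. An isomorphism $\sigma:A\to A'$ between subfields of $K$ is \emph{$h$-compatible} if $h\bv{\varphi(a)}=\bv{\varphi(\sigma a)}$ and $h[g]=[\sigma g]$ for all local formulas $\varphi$, all tuples $a$ in $A$ and all monic separable $g\in A[t]$.

\begin{proposition}\label{extend}
Every $h$-compatible isomorphism between small subfields extends to an automorphism of $K$ that induces $h$.
\end{proposition}

\begin{proof}
Let $x$ be a finite tuple in $K$, with locus $Z$ over $A$. We want an $h$-compatible extension of $\sigma$ to $A(x)$. So we look for a generic point $x'$ of $\sigma Z$ over $A'$ such that
\[h\bv{\varphi(x)}=\bv{(\sigma\varphi)(x')}\quad\text{and}\quad h[g(x)]=[(\sigma g)(x')]\]
for all local formulas $\varphi$ over $A$ and all monic separable $g\in A(Z)[t]$. By saturation, it is enough to deal with one dense open $U\subseteq Z$ and finitely many $\varphi_j$ and $g_j$.

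Shrink $U$ and choose a Galois cover $f$ whose field splits all the $g_j$. The roots of $g_j$ give a jointly surjective family of morphisms $q_{j,i}:W\to\Spec A[U][t]/(g_j)$. Colour a point by its structural colour, the truth values of the $\varphi_j$ and the readings of the $q_{j,i}$. This is a colouring $c$ over $A$. Our finitely many requirements follow from
\begin{equation}\label{oneinv}
x'\in(\sigma U)(K)\quad\text{and}\quad\inv_{\sigma f,\sigma c}(x')=h(\inv_{f,c}(x)).
\end{equation}
This is clear for the $\varphi_j$. For the $g_j$, both $h[g_j(x)]$ and $[(\sigma g_j)(x')]$ receive jointly surjective families of morphisms from $h[f(x)]=[(\sigma f)(x')]$ with the same readings, and Lemma~\ref{rigid} applies.

The pair $\inv_{f,c}(x)$ satisfies the hypotheses of Proposition~\ref{real-pt} for $(f,c)$. These hypotheses are statements in $\cG$ about this pair, about $[\Pi]$ and about the sets $\bv{\exists z\ c(z)=i}$. As $\sigma$ is $h$-compatible, $h(\inv_{f,c}(x))$ satisfies them for $(\sigma f,\sigma c)$. So \eqref{oneinv} has a solution.

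By back-and-forth, $\sigma$ extends to an $h$-compatible automorphism of $K$. It agrees with $h$ on $\B$ and on the classes $[g]$. Every element of $E_d$ is determined by some $[g]$ and the reading of an isomorphism, so the two agree on $\cG$.
\end{proof}

\begin{corollary}\label{stable}
Every subset of a product of sorts of $\cG$ that is definable in $K$ with parameters is definable in $\cG$ with parameters.
\end{corollary}

\begin{proof}
Suppose the set is definable over the small field $A$. Let $G_A\subseteq\cG$ consist of the $\bv{\varphi(a)}$ and the $[g]$ with $a$ and $g$ over $A$. By Proposition~\ref{extend}, every automorphism of $\cG$ fixing $G_A$ pointwise extends to $K$ over $A$, and so preserves the set. Since $\cG$ is saturated, compactness shows that the set is definable in $\cG$ over $G_A$.
\end{proof}

\subsection{The smallest cover}\label{s:smallest}

In this subsection and the next, $Z$ is a geometrically irreducible affine variety over $K$ and $D\subseteq Z(K)$ is definable. The letters $U,U'$ denote dense smooth affine open subsets of $Z$. Finite extensions of $K(Z)$ are taken in a fixed algebraic closure.

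\begin{definition}
A Galois cover $f$ of $U$ together with a colouring $c$ \emph{controls} $D$ if $D\cap U(K)$ is a union of fibres of $\inv_{f,c}$. A finite Galois extension $N$ of $K(Z)$ \emph{controls} $D$ if it is the field of such a cover.
\end{definition}

\begin{lemma}\label{change}
Let $f$ be a Galois cover with field $N$, and let $g\in K(Z)[t]$ be a monic separable polynomial that splits in $N\ol K$. After shrinking $U$, there is a colouring $c$ such that $\inv_{f,c}(z)$ determines $[g(z)]$. Consequently:
\begin{enumerate}[label=(\roman*)]
\item if $N_1$ controls $D$ and $N_1\subseteq N\ol K$, then $(f,c)$ controls $D$ for some $U$ and $c$;
\item some finite Galois extension controls $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite Galois extension $L$ of $K$ such that $g$ splits in $NL$, and mark $\Spec L$. The polynomial $g$ splits in every factor of $N\otimes_K L$. So after shrinking $U$, its roots give a jointly surjective family of morphisms from $W\times\Spec L$ to $\Spec K[U][t]/(g)$. Let $c$ be given by their readings. If $[f(z)]=[f(z')]$, then $W_z\times\Spec L$ and $W_{z'}\times\Spec L$ are isomorphic as marked schemes. If also $c(z)=c(z')$, Lemma~\ref{rigid} gives $[g(z)]=[g(z')]$.

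Statement (i) follows by refining $c$. For (ii), let $Z$ and $D$ be defined over the small field $A$. Suppose that two generic points $z,z'$ of $Z$ over $A$ give the same value to every $\bv{\varphi(\cdot)}$ and every $[g(\cdot)]$ over $A$. By Proposition~\ref{extend} with $h=\mathrm{id}$, they are conjugate over $A$, so $z\in D$ if and only if $z'\in D$. By compactness, finitely many $\varphi$ and $g$ are enough for this on some $U$. Now take $N$ splitting these $g$.
\end{proof}

\begin{proposition}\label{intersect}
If $N_1$ and $N_2$ control $D$, then so does some $N_0\subseteq N_1\ol K\cap N_2\ol K$.
\end{proposition}

\begin{proof}
Let $N=N_1N_2$ and $L=N\cap\ol K$. By Lemma~\ref{change}, we may replace each $N_i$ by $N_iL$. Let $N_0=N_1\cap N_2$. Over a small enough $U$, choose Galois covers $f,f_0,f_1,f_2$ with fields $N,N_0,N_1,N_2$. Then $W=W_1\times_{W_0}W_2$. Moreover $\Pi=\Spec L$, and the map $W\to\Pi$ factors through $W_0$.

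Let $c$ refine $c_f$ and be such that $(f_1,c)$ and $(f_2,c)$ control $D$. Refine it further, so that it determines the readings of the actions of $G_0$ and $\Gamma=\mathrm{Gal}(N/K(Z))$ on each $W_i$, and of the maps $W\to W_i\to W_0\to\Pi$. We show that $(f_0,c)$ controls $D$.

Suppose that $\inv_{f_0,c}(z)=\inv_{f_0,c}(z')$. The isomorphism of marked schemes $W_{0,z}\cong W_{0,z'}$ is $\Gamma$-equivariant, because $c(z)=c(z')$. Use it to form
\[T=W_{1,z}\times_{W_{0,z}}W_{2,z'}.\]
This $K$-scheme has an action of $\Gamma$ and a map to $\Pi$. At each $v$, consider the bijection $W_{2,z'}(\ol{K_v})\to W_{2,z}(\ol{K_v})$ that preserves the numberings. It commutes with $G_0$, with $\Gamma$ and with the maps to $W_{0,z}$. So it identifies $T(\ol{K_v})$ with $W_z(\ol{K_v})$, compatibly with $G_0$, $\Gamma$ and $\Pi$. We mark $T$ by these identifications.

Proposition~\ref{real-pt} now gives $z''\in U(K)$ with $[f(z'')]=[T]$ and $c(z'')=c(z)$. The projections of $T$ onto $W_{1,z}$ and $W_{2,z'}$ have the same readings as the projections of $W_{z''}$ onto $W_{1,z''}$ and $W_{2,z''}$. By Lemma~\ref{rigid},
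\[\inv_{f_1,c}(z'')=\inv_{f_1,c}(z)\quad\text{and}\quad\inv_{f_2,c}(z'')=\inv_{f_2,c}(z').\]
Hence $z\in D\iff z''\in D\iff z'\in D$.
\end{proof}

From now on, $A=\acl^\eq(A)$ is a small subset of $K^\eq$ over which $Z$ and $D$ are defined, and $k=K\cap A$. The field $k$ is relatively algebraically closed in $K$.

\begin{corollary}\label{descent}
There is a Galois cover $f$ of some $U$, with $U$ and $f$ defined over $k$, such that $(f,c)$ controls $D$ for some colouring $c$ of some $U'\subseteq U$.
\end{corollary}

\begin{proof}
Choose $N$ controlling $D$ with $[N\ol K:\ol K(Z)]$ minimal. By Proposition~\ref{intersect}, $N\ol K\subseteq N'\ol K$ for every $N'$ that controls $D$. So $N\ol K$ depends only on $Z$ and $D$.

Let $U_1$ be the largest open subset of the smooth locus of $Z_{\ol K}$ over which the normalisation in $N\ol K$ is \'etale. It is invariant under all automorphisms of $\ol K$ that extend elements of $\Aut(K/A)$. The fixed field of this group is $k$, so $U_1$ is defined over $k$. In characteristic zero, every finite \'etale cover of $(U_1)_{\ol K}$ comes from $\ol k$ by base change \cite[Exp.~XIII, \S4]{SGA}. Hence $N\subseteq N_0\ol K$ for some finite Galois extension $N_0$ of $k(Z)$. Let $f$ be a Galois cover over $k$ with field $N_0$. It remains irreducible over $K(Z)$ because $K/k$ is regular. We conclude by Lemma~\ref{change}(i).
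\end{proof}

\subsection{The coarsest colouring}\label{s:coarsest}

Fix $U$ and $f$ as in Corollary~\ref{descent}, and let $d=\deg f$. Call a colouring $c$ of some $U'\subseteq U$ \emph{good} if it refines $c_f$ and $(f,c)$ controls $D$. Good colourings exist, and $\Aut(K/A)$ permutes them.

For a good $c$, let $\cA_v(c)$ be the finite set of closures in $U(K_v)$ of unions of classes of $c_v$. A union of classes is clopen in $U'(K_v)$, so it is the trace of its closure. By Fact~\ref{local}(ii), $\cA_v(c)$ does not change when $U'$ is shrunk. Put
\[\cA_v=\bigcap_{c\text{ good}}\cA_v(c).\]
Each $\sigma\in\Aut(K/A)$ maps $\cA_v$ onto $\cA_{\sigma v}$. When $X$ is infinite, there need not be one $c$ that attains this intersection at every $v$. The next two lemmas get around this.

\begin{lemma}\label{meet}
Let $c$ and $c'$ be good colourings of $U'$. Let the classes of $c''_v$ be those of the equivalence relation generated by the partitions $c_v$ and $c'_v$. Then $c''$ is good, and $\cA_v(c'')=\cA_v(c)\cap\cA_v(c')$ for all $v$.
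\end{lemma}

\begin{proof}
Clearly $c''$ is a colouring that refines $c_f$, and the equality holds. Suppose that $z,z'\in U'(K)$ have the same image under $\inv_{f,c''}$. At each $v$ there is a chain $z=y_0,y_1,\dots,y_n=z'$ in $U'(K_v)$ in which $y_j$ and $y_{j+1}$ have the same $c$-colour for even $j$ and the same $c'$-colour for odd $j$. We can take $n$ independent of $v$. We can also take the $(c,c')$-colour $\beta_j(v)$ of $y_j$ to be locally constant in $v$. All the $y_j$ have the structural colour of $z$.

For $0<j<n$, Corollary~\ref{mix} gives $z_j\in U'(K)$ with $[f(z_j)]=[f(z)]$ and $(c,c')$-colour $\beta_j$. Put $z_0=z$ and $z_n=z'$. Consecutive points lie in the same fibre of $\inv_{f,c}$ or of $\inv_{f,c'}$. So $z\in D$ if and only if $z'\in D$.
\end{proof}

Fix a good colouring $c$ of $U'$, with values in $\Omega$. For $J\subseteq\Omega$, let $Y_J(v)$ be the closure of $c_v^{-1}(J)$ in $U(K_v)$, and put
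\[C_J=\{v\in X: Y_J(v)\in\cA_v\},\qquad I_J=\{B\in\B: B\cap C_J=\emptyset\}.\]

\begin{lemma}\label{key}
\begin{enumerate}[label=(\roman*)]
\item The set $C_J$ is closed, and the ideal $I_J$ is definable in $\cG$ with parameters.
\item Let $z,z'\in U'(K)$ satisfy $[f(z)]=[f(z')]$ and lie in the same members of $\cA_v$ for every $v$. Then $z\in D$ if and only if $z'\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A locally constant map $\varepsilon$ from $X$ to the set of equivalence relations on $\Omega$ defines a coarser colouring $c/\varepsilon$ of $U'$. Let $\cE$ be the set of those $\varepsilon$ for which $c/\varepsilon$ is good. It is definable in $K$. If $c/\varepsilon$ is good on a smaller open set, then it is good on $U'$, because the nonempty fibres of $\inv_{f,c}$ are Zariski dense (Corollary~\ref{mix}).

Let $X_{J,\varepsilon}$ be the clopen set of $v$ at which $c_v^{-1}(J)$ is a union of classes of $c/\varepsilon$. By Lemma~\ref{meet}, any good colouring has, on some open subset of $U'$, a good common coarsening with $c$. This coarsening has the same classes as some $c/\varepsilon$. Therefore
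\[C_J=\bigcap_{\varepsilon\in\cE}X_{J,\varepsilon}.\]
By the same lemma, for $\varepsilon,\varepsilon'\in\cE$ there is $\varepsilon''\in\cE$ with $X_{J,\varepsilon''}=X_{J,\varepsilon}\cap X_{J,\varepsilon'}$ for all $J$. So $C_J$ is closed and, by compactness of $X$, we have $B\in I_J$ if and only if $B\cap X_{J,\varepsilon}=\emptyset$ for some $\varepsilon\in\cE$. With Corollary~\ref{stable}, this proves (i).

For (ii), let $B_J$ be the set of $v$ at which exactly one of $z,z'$ has its colour in $J$. By hypothesis $B_J\in I_J$. Choose one $\varepsilon\in\cE$ such that $B_J\cap X_{J,\varepsilon}=\emptyset$ for all $J$. Taking for $J$ the $\varepsilon(v)$-class of $c_v(z)$, we see that $z$ and $z'$ have the same colour for $c/\varepsilon$ at every $v$. This colouring is good, so we are done.
\end{proof}

\begin{proposition}\label{generic}
There is a set $D'\subseteq Z(K)$, definable over $k\cup(\cP^\eq\cap A)$, that agrees with $D$ on a dense open subset of $Z$. If $X$ is finite, $D'$ is definable over the elements of $A$ that lie in $K$, in the $S_m(K)$ or in $\cG^\eq$.
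\end{proposition}

\begin{proof}
\emph{Step 1: coding the members of $\cA_v$ in some $S_m$.}
There are a parameter-free local formula $\psi$ and tuples $b_J$ in $K$ such that $\psi(z,b_J)$ defines $Y_J(v)$ for every $v$. By Fact~\ref{local}(iii), each set $Y$ defined by an instance of $\psi$ has a code $(\alpha(Y),s(Y))$, computed $\emptyset$-definably from the parameter. Here $\alpha(Y)$ is in the field sort and $s(Y)$ is in some $S_{m_0}$.

The coordinates of $\alpha(Y_J(v))$ are algebraic over $K$. A polynomial over $K$ that vanishes on them at one $v$ does so on a neighbourhood. By compactness, some nonzero polynomial over $K$ vanishes on the coordinates of $\alpha(Y)$ for all $v$ and all $Y\in\cA_v$. Let $P$ be the monic one of least degree. It is separable and invariant under $\Aut(K/A)$, so $P\in k[t]$.

Replace each coordinate of $\alpha(Y)$ by its number among the roots of $P$. This gives an injective map $\kappa$, defined locally over $k$, with values in some $S_m$. Its domain at $v$ contains $\cA_v$. For $s\in S_m(K_v)$, let $R_s=\kappa^{-1}(s)$ if $s$ is in the image of $\kappa$, and $R_s=\emptyset$ otherwise. Choose $s_J\in S_m(K)$ equal to $\kappa(Y_J(v))$ at each $v$ where this is defined. The set
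\[\Sigma:=\{(v,\kappa(Y)): v\in X,\ Y\in\cA_v\}=\bigcup_{J}\{(v,(s_J)_v): v\in C_J\}\]
is invariant under $\Aut(K/A)$. For $z\in U(K)$, put $\Sigma_z=\{(v,s)\in\Sigma: z\in R_s\}$.

\emph{Step 2: two sets definable in $\cP$.}
Let $\Sigma^\sharp$ be the set of $(s,B)\in S_m(K)\times\B$ such that $(v,s_v)\notin\Sigma$ for all $v\in B$. It is invariant under $\Aut(K/A)$. We have $(s,B)\in\Sigma^\sharp$ if and only if $B\cap\bv{s=s_J}\in I_J$ for all $J$. So $\Sigma^\sharp$ is definable in $\cP$ with parameters.

Let $r=2^{|\Omega|}$. For $u=(t_j,B_j)_{j\leq r}\in(S_m(K)\times\B)^r$, put
\[\Sigma(u)=\Sigma\cap\bigcup_j\{(v,(t_j)_v): v\in B_j\},\qquad \bv{s\in u}=\bigcup_j B_j\cap\bv{s=t_j}.\]
Every $\Sigma_z$ has the form $\Sigma(u)$: take $u=(s_J,\bv{z\in R_{s_J}})_J$. Let $\Theta$ be the set of pairs $(\xi,u)$, with $\xi\in E_d$, such that
\[\{z\in D\cap U(K): [f(z)]=\xi\text{ and }\Sigma_z=\Sigma(u)\}\]
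is Zariski dense in $Z$. This set too is invariant under $\Aut(K/A)$.

For $z\in U'(K)$, the equality $\Sigma_z=\Sigma(u)$ says that $\bv{c(z)\in J}\mathbin\triangle\bv{s_J\in u}\in I_J$ for all $J$. The nonempty fibres of $\inv_{f,c}$ are Zariski dense. Hence $(\xi,u)\in\Theta$ if and only if there is $\beta$ such that
\[(\xi,\beta)\in\inv_{f,c}(D\cap U'(K))\quad\text{and}\quad\beta^{-1}(J)\mathbin\triangle\bv{s_J\in u}\in I_J\ \text{ for all }J.\]
By Corollary~\ref{stable}, $\Theta$ is definable in $\cP$ with parameters. So $\Sigma^\sharp$ and $\Theta$ have codes in $\cP^\eq$, and by invariance these codes lie in $A$.

\emph{Step 3: recovering $D$.} Put
\[D'=\{z\in U(K): \text{there is }u\text{ with }([f(z)],u)\in\Theta\text{ and }\Sigma_z=\Sigma(u)\}.\]
The condition $\Sigma_z=\Sigma(u)$ holds if and only if $(s,\bv{z\in R_s}\mathbin\triangle\bv{s\in u})\in\Sigma^\sharp$ for all $s\in S_m(K)$. So $D'$ is definable over $k$ and the codes of $\Sigma^\sharp$ and $\Theta$.

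If $z\in D\cap U'(K)$, then $z\in D'$ by the description of $\Theta$ in Step 2. Conversely, if $z\in D'\cap U'(K)$, there is $z'\in D\cap U'(K)$ with $[f(z')]=[f(z)]$ and $\Sigma_{z'}=\Sigma_z$. Then $z\in D$ by Lemma~\ref{key}(ii).

Finally, suppose that $X$ is finite. Then $\Sigma$ is finite. Code each $(v,s)\in\Sigma$ by the atom $\{v\}\in\B$ and the element of $S_m(K)$ that equals $s$ at $v$ and has a fixed $\emptyset$-definable value elsewhere. These codes lie in $A=\acl^\eq(A)$. For each $\Sigma_0\subseteq\Sigma$, consider the set of $\xi$ such that $(\xi,u)\in\Theta$ for some $u$ with $\Sigma(u)=\Sigma_0$. It is an $A$-definable subset of $E_d$, so it has a code in $\cG^\eq\cap A$. Both $\Sigma^\sharp$ and $\Theta$ are definable over all these codes.
\end{proof}

\subsection{A criterion using approximation}\label{s:crit}

\begin{theorem}\label{criterion}
Let $K$ be saturated, with $X\neq\emptyset$, and assume $(\dagger)$ and $(\star)$. Then $K$ eliminates imaginaries in the field sort and the sorts of $\cP^\eq$. If $X$ is finite, it weakly eliminates imaginaries in the field sort, the sorts $S_m(K)$ and the sorts of $\cG^\eq$.
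\end{theorem}

\begin{proof}
Let $A=\acl^\eq(A)$ be small. We show that every $A$-definable $D\subseteq K^n$ is definable over $(K\cup\cP^\eq)\cap A$, by induction on the dimension of its Zariski closure. The empty set is trivial. The geometric components $Z_j$ of the closure are defined over $K$, because their $K$-points are dense. There are finitely many, so they are defined over $K\cap A$. Proposition~\ref{generic}, applied to $D\cap Z_j$, gives sets $D'_j$. The set $D\mathbin\triangle\bigcup_jD'_j$ is $A$-definable and has smaller dimension, so the induction applies.

Taking $A=\acl^\eq(e)$ and $D$ the equivalence class defining $e$, we get weak elimination in $K$ and $\cP^\eq$. The same induction proves the statement for finite $X$.

It follows that every imaginary $e$ is interdefinable with a finite set of pairs $(a_j,t_j)$, where $a_j\in K^n$ and $t_j\in\cP^\eq$. Let $a^*$ be a tuple of $K$ coding the finite set $\{a_j\}_j$, say of size $l$. By Skolem functions, a parameter-free local formula numbers this set given $a^*$. Let $\beta_j\in\LC([l])$ give the number of $a_j$ at each $v$. Since $X\neq\emptyset$, the elements $a_j$ and $\beta_j$ are interdefinable over $a^*$, uniformly in $j$. So $e$ is interdefinable with $a^*$ together with the finite set of the pairs $(\beta_j,t_j)$. This last set has a code in $\cP^\eq$.
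\end{proof}

\section{\texorpdfstring{Pseudo $p$-adically closed fields}{Pseudo p-adically closed fields}}\label{S:PpC}

\subsection{Preliminaries}\label{s:prelim2}

Until Section~\ref{s:real}, $T_0=\pCF$. A valuation is \emph{$p$-adic} if its residue field is $\mathbb{F}_p$ and $v(p)$ is its least positive value. A field is \emph{formally $p$-adic} if it has such a valuation. A field $K$ of characteristic zero is $\PpC$ if every geometrically irreducible variety over $K$ with a smooth point in each $K_v$ has a $K$-point \cite{Gro,HJ}.

\begin{fact}\label{ppc}
The class of $\PpC$ fields is elementary \textup{(}\cite{Gro}; see also \cite{Feh}\textup{)}. If $K$ is $\PpC$ and $v$ is a $p$-adic valuation on $K$, then the $p$-adic closure of $(K,v)$ is unique up to $K$-isomorphism, and $K$ is dense in it \cite[Theorem~10.8]{Jar}.
\end{fact}

So for a $\PpC$ field, $X$ is the set of $p$-adic valuations. In any $p$-adically valued field,
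\begin{equation}\label{boole}
\begin{aligned}
v(a^2+pb^2)\geq0&\iff v(a)\geq0\text{ and }v(b)\geq0,\\
v(1/(pa))\geq 0&\iff v(a)<0\qquad(a\neq0).
\end{aligned}
\end{equation}
The sets $B_a=\bv{v(a)\geq0}$ thus form a subalgebra of $\B$. It separates points, so it is all of $\B$.

Fix an integer $\ell\geq3$ prime to $p$ and consider the equation
\begin{equation}\label{curve}
y^\ell=1+pa^\ell+p^2t^\ell.
\end{equation}
If $1+pa^\ell\neq0$, which always holds in a formally $p$-adic field, it defines a smooth geometrically irreducible curve in the variables $y,t$. Over a $p$-adically closed field, this curve has a point if and only if $v(a)\geq0$. Indeed, if $v(a)\geq0$, take $t=0$ and use Hensel's lemma. If $v(a)<0$, the nonzero terms on the right have distinct valuations modulo $\ell$, and the least of these is not divisible by $\ell$.

\begin{proposition}\label{approx}
Every formally $p$-adic $\PpC$ field satisfies $(\dagger)$ and $(\star)$.
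\end{proposition}

\begin{proof}
Let $V\subseteq\mathbb{A}^n$ and $\varphi$ be as in ($\dagger$). We may replace $V$ by any dense affine open subset. So we may assume that $V$ is smooth, and it is enough to find one point.

Fix $v$. By Facts~\ref{local}(ii) and~\ref{ppc}, there is a ball with centre in $K^n$ and radius in $v(K^\times)$ whose trace on $V(K_v)$ is nonempty and satisfies $\varphi$. The same parameters work on a neighbourhood of $v$. So there is a finite clopen partition $(B_j)$ of $X$, with one ball that works on each $B_j$.

The condition ``for some $j$, $v\in B_j$ and $x$ is in the $j$-th ball'' is a Boolean combination of conditions $v(g_i(x))\geq0$, with $g_i\in K[V]$ nonzero. Apply \eqref{boole} in the field $K(V)$, where $-p$ is not a square. After shrinking $V$, the condition becomes $v(g(x))\geq0$ for a single $g\in K[V]$. We may also assume that $1+pg^\ell$ is invertible on $V$. At each $v$, the condition still has a solution in $V(K_v)$, and it implies $\varphi$.

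Equation \eqref{curve} with $a=g(x)$ defines a variety that is smooth over $V$, with geometrically irreducible fibres. It is therefore smooth and geometrically irreducible. It has a point in every $K_v$, so it has a $K$-point $(x,y,t)$. Then $v(g(x))\geq0$ for all $v$, so $\bv{\varphi(x)}=X$. This proves ($\dagger$).

In the same way, $a\in\cO$ if and only if \eqref{curve} has a solution in $K$. So the condition $B_a=X$ is $\emptyset$-definable. By \eqref{boole}, this makes $\B$ a quotient of $K$ by a $\emptyset$-definable equivalence relation, with definable operations. For $a\neq0$, the set of $v$ at which $a$ is an $n$-th power contains all the sets
\[\bv{v(ay^{-n}-1)>2v(n)},\qquad y\in K^\times,\]
by Hensel's lemma. By ($\dagger$), it equals one of them. So it is a definable function of $a$, and quantifier elimination gives ($\star$).
\end{proof}

In Sections~\ref{s:orth} to~\ref{s:finite}, unless stated otherwise, $K$ is a saturated formally $p$-adic $\PpC$ field.

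\subsection{Orthogonality of the lattices and the Galois sorts}\label{s:orth}

The next lemma extends the orthogonality theorem of \cite[\S2.3]{MR}. As there, the proof starts by lifting a lattice to a generic basis. Tuples of lattices are handled by taking direct sums.

\begin{lemma}\label{orth}
Let $A$ be a small subfield of $K$, and let $s,s'\in S_m(K)$ have the same type over $A$ in $K_v$ for every $v$. Then some automorphism of $K$ fixes $A$ and $\cG$ pointwise and sends $s$ to $s'$.
\end{lemma}

\begin{proof}
By ($\dagger$) and saturation, $s$ has a basis $x$ that is generic in $\GL_m$ over $A$. By Proposition~\ref{extend}, it is enough to find a basis $x'$ of $s'$ such that $x\mapsto x'$ defines an $\mathrm{id}$-compatible isomorphism $A(x)\to A(x')$ over $A$. As in \eqref{oneinv}, saturation reduces this to solving $\inv_{f,c}(x')=\inv_{f,c}(x)$, for one cover $f$ and one colouring $c$ refining $c_f$, both over $A$.

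At each $v$, the class of $x$ contains a basis of $s_v$, and hence a basis of $s'_v$. Being a basis of $s'_v$ is a clopen condition. Refine $c$ by it and apply Corollary~\ref{mix}.
\end{proof}

\subsection{Imaginaries that are not geometric}\label{s:counter}

We identify a coset $x+p\cO$ with the lattice spanned by $(1,x)$ and $(0,p)$. Let $A$ be a small subfield of $K$. By ($\dagger$) and saturation, there is $x\in K^\times$ with $v(x)<v(a)$ for all $a\in A^\times$ and all $v\in X$. Put $b=x+p\cO$.

Let $q\in\mathbb{Q}$ and let $g\in A[t]$ be nonzero. Then $v(g(x+q)/g(x)-1)$ is larger than every integer. By quantifier elimination, $x+q$ and $x$ have the same type over $A$ in every $K_v$. For $B\in\B$, let $b+q1_B$ denote the element of $S_2(K)$ that equals $b+q$ on $B$ and $b$ elsewhere. It has the same type as $b$ over $A$ in every $K_v$.

\begin{proposition}\label{two}
Assume that $K$ has at least two $p$-adic valuations. The class $e$ of $x$ in $K/(\mathbb{Z}+p\cO)$ is not interdefinable over $A$ with any tuple from $K$, the $S_m(K)$ and $\cG^\eq$.
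\end{proposition}

\begin{proof}
The imaginary $e$ is the finite set $\{b,b+1,\dots,b+p-1\}$. Suppose that it is interdefinable over $A$ with $(a,s,g)$, where $a\in K^n$, $s\in S_m(K)$ and $g\in\cG^\eq$. By Lemma~\ref{orth}, some automorphism fixes $A$ and $\cG$ pointwise and sends $b$ to $b+1$. It fixes $e$, so it fixes $a$ and $s$. It also fixes every $v$. Hence $(b,s)$ and $(b+1,s)$ have the same type over $A(a)$ in every $K_v$.

Choose $B\in\B$ different from $\emptyset$ and $X$. Then $(b,s)$ and $(b+1_B,s)$ also have the same type over $A(a)$ in every $K_v$. By Lemma~\ref{orth}, some automorphism fixes $A$, $a$, $s$ and $g$ and sends $b$ to $b+1_B$. But $b+1_B\notin e$, so this automorphism moves $e$. This is a contradiction.
\end{proof}

\begin{remark}\label{gap}
Bounded $\PpC$ fields with any finite number of $p$-adic valuations exist \cite{EJ}. The language of \cite{MR} has constants for an elementary subfield and, for each valuation, sorts for lattices $\Lambda$ and for cosets $u+p\Lambda$. Such a coset is coded by the lattice spanned by $(1,u)$ and $0\oplus p\Lambda$, so all these sorts embed in the $S_m(K)$. Proposition~\ref{two} therefore refutes the elimination of imaginaries stated in \cite[\S2.8]{MR} when there are at least two valuations.

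The step that fails is in \cite[\S2.7]{MR}, where a finite set $C$ is to be recovered from a quantifier free type $p_C$. That type is the union of its restrictions to the separate valuations. Each restriction sees only the projection of $C$ to the lattices for one valuation, so $p_C$ forgets how the projections are matched. For $C=e$ and two valuations, this matching is a bijection between two sets of $p$ balls. The proof of weak elimination in \cite{MR} does not use this step.
\end{remark}

\begin{proposition}\label{ideal}
Let $I$ be a non-principal ideal of $\B$, definable over $A$. Let $e$ be the class of $b$ for the equivalence relation $\bv{b\neq b'}\in I$. There is no tuple in $\acl^\eq(Ae)$, from $K$, the $S_m(K)$ and $\cG^\eq$, over which, together with $A$, the class $e$ is definable.
\end{proposition}

\begin{proof}
Suppose that $(a,s,g)$ is such a tuple. The closed set $C=X\smallsetminus\bigcup I$ is not open, so it has a non-interior point $w$.

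We claim that $b_w$ is definable over $A(a)$ and $s_w$ in $K_w$. Suppose not. For a finite set $\Phi$ of local formulas over $A(a)$, let $B_\Phi$ be the set of $v$ at which some coset other than $b_v$ satisfies, together with $s_v$, the same formulas of $\Phi$ as $b_v$. This clopen set contains $w$, so it is not in $I$. By ($\dagger$), there is $b'$ that equals such a coset on $B_\Phi$ and equals $b$ elsewhere. By saturation, there is $b'$ such that $\bv{b\neq b'}\notin I$ and such that $(b',s)$ and $(b,s)$ have the same type over $A(a)$ in every $K_v$. Lemma~\ref{orth} then gives an automorphism that fixes $A,a,s,g$ and moves $e$. This proves the claim.

The formula that defines $b_w$ works on a neighbourhood of $w$. This neighbourhood contains a nonempty $B\in I$. By Lemma~\ref{orth}, for each $n\geq1$ there is an automorphism $\sigma_n$ that fixes $A$ and $\cG$ pointwise and sends $b$ to $b+p^{-n}1_B$. It fixes $e$, so $\sigma_n(a,s)=\sigma_{n'}(a,s)$ for some $n\neq n'$. Then $\sigma_n(b)$ and $\sigma_{n'}(b)$ agree on $B$, which is false.
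\end{proof}

\begin{corollary}\label{weakfails}
Some formally $p$-adic $\PpC$ field does not weakly eliminate imaginaries in the field sort, the sorts $S_m$ and the sorts of $\cG^\eq$, whatever constants are added.
\end{corollary}

\begin{proof}
Let $Y$ be a Cantor set together with a sequence of isolated points converging to one of its points. The clopen subsets of $Y$ that contain no atom form a $\emptyset$-definable non-principal ideal. This persists in elementary extensions. By Proposition~\ref{ideal}, it is enough to build a $\PpC$ field $K$ with $X(K)\cong Y$.

Let $F$ be generated over $\mathbb{Q}$ by the square roots of infinitely many primes that are squares in $\mathbb{Q}_p$. Then $X(F)$ is a Cantor set, so there is a continuous injection $\iota:Y\to X(F)$.

Given any such pair $(F,\iota)$, let $V$ be a smooth geometrically irreducible variety over $F$ with a point in each $F_{\iota(y)}$. We show that $\iota$ lifts continuously to $X(F(V))$. It is enough to do so locally on $Y$. By Skolem functions, $\iota$ lifts locally to $X(F')$ for some finite extension $F'$ with $V(F')\neq\emptyset$. Expansion at an $F'$-point embeds $F(V)$ in $F'((x_1))\cdots((x_n))$. Finally, for any field $L$, the map $X(L((x)))\to X(L)$ has a continuous section. To see this, embed $L((x))$ in the $p$-adically closed field of Puiseux series over $L_v$. There, a nonzero series is an $n$-th power exactly when its leading coefficient is.

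Iterating and taking a union, we get a field $K$ and a continuous injection $\iota:Y\to X(K)$ with the following property: every smooth geometrically irreducible variety over $K$ with a point in each $K_{\iota(y)}$ has a $K$-point. In particular $K$ is $\PpC$. If $\iota(Y)\subseteq B_a$, then the curve \eqref{curve} has a $K$-point, so $B_a=X(K)$. As $\iota(Y)$ is closed, it equals $X(K)$.
\end{proof}

\subsection{Finite sets}\label{s:finite}

In the bounded case, the next lemma tells us exactly what to add to the geometric sorts. The lattices $\Lambda_d$ are those of \cite{Joh}. What we need in addition is that their reductions modulo $p$ separate the members of the finite set.

\begin{lemma}\label{gauss}
Let $v\in X$, and let $s_1,\dots,s_r$ be distinct lattices in $K^m$ over the valuation ring $\cO_v$. There are $\cO_v$-lattices $\Lambda_d$, for $d\geq1$, such that for every automorphism $\sigma$ of $K$ fixing $v$:
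\begin{enumerate}[label=(\roman*)]
\item if $\sigma$ permutes the $s_j$, then it fixes every $\Lambda_d$;
\item if $\sigma$ fixes every $\Lambda_d$ and acts trivially on every $\Lambda_d/p\Lambda_d$, then it fixes every $s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be $m\times m$ matrices of indeterminates, and let $g_j$ be a basis of $s_j$. Let $w$ be the Gauss valuation of $K(x)$ in the entries of the matrices $g_j^{-1}x_j$. It does not depend on the choice of the bases. It determines each $s_j$, since the linear forms in a column of $x_j$ with $w\geq0$ make up the dual lattice.

Let $\Sym(r)$ permute the $x_j$, and let $L$ be its fixed field. The extensions of $w|_L$ to $K(x)$ are the $r!$ distinct Gauss valuations attached to the orderings of $\{s_1,\dots,s_r\}$. Hence $w$ and $w|_L$ have the same residue field.

Let $\Lambda_d$ be the set of $\Sym(r)$-invariant polynomials of degree at most $d$ with $w\geq0$. It is the intersection of a lattice with a subspace, so it is a lattice in that subspace. We take the orbit sums of monomials as a basis of the subspace. Statement (i) is clear.

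Let $\sigma$ be as in (ii), acting on $K(x)$ through the coefficients. Every element of $L$ is a quotient of invariant polynomials, and $w$ has the same value group as $v$. So $\sigma$ preserves $w|_L$ and acts trivially on its residue field. It follows that $\sigma(s_j)=s_{\pi(j)}$ for some permutation $\pi$.

Let $\tau$ act as $\sigma$ on $K$ and send $x_j$ to $x_{\pi(j)}$. It preserves $w$ and agrees with $\sigma$ on $L$. So it acts trivially on the residue field of $w$. But it maps the residue field of $K(x_j)$ onto that of $K(x_{\pi(j)})$. For different indices, these are algebraically independent transcendental extensions of $\mathbb{F}_p$. Hence $\pi$ is the identity.
\end{proof}

\subsection{The elimination of imaginaries}\label{s:main}

\begin{theorem}\label{main}
Let $K$ be a formally $p$-adic $\PpC$ field.
\begin{enumerate}[label=(\arabic*)]
\item The theory of $K$ in the language of rings eliminates imaginaries in the field sort and the sorts of $\cP^\eq$.
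\item If $K$ has finitely many $p$-adic valuations, this theory weakly eliminates imaginaries in the field sort, the sorts $\GL_m(K)/\GL_m(\cO)$ and the sorts of $\cG^\eq$.
\item Suppose that $K$ is bounded, and add constants for an elementary subfield. The resulting theory weakly eliminates imaginaries in the field sort and the sorts $\GL_m(K)/\GL_m(\cO)$. It eliminates imaginaries in the field sort and the sorts $\GL_m(K)/H$, where $H$ ranges over the groups with
\[1+pM_m(\cO)\leq H\leq\GL_m(\cO).\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact~\ref{ppc}, we may assume that $K$ is saturated. Statements (1) and (2) follow from Theorem~\ref{criterion} and Proposition~\ref{approx}.

For (3), work over the constants. By ($\dagger$), each $B\in\B$ is the set of $v$ at which some $a\in K^\times$ is a square. Since $K$ is bounded, $\B$ is finite; say $X=\{v_1,\dots,v_n\}$. Each $E_d$ is then finite too. So every element of $\cG^\eq$ is definable over the constants, and weak elimination follows from (2). For the same reason, the elements of the finite group $Q_m=\GL_m(\cO)/(1+pM_m(\cO))$ are definable over the constants, and so are the groups $H$.

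Let $e$ be an imaginary. Choose $a$ in the field sort and $s\in S_m(K)$, both algebraic over $e$, with $e\in\dcl^\eq(a,s)$. An automorphism fixing $e$ fixes the code of the finite set of conjugates of $a$, and it extends to $K_{v_1}$. By Skolem functions, it fixes $a$. So $a\in\dcl^\eq(e)$.

For each $i$, apply Lemma~\ref{gauss} to the finite set of conjugates of $s_{v_i}$ over $e$. We get lattices $\Lambda_{i,d}\in\dcl^\eq(e)$ such that $s$ is definable over these lattices and the elements of their reductions modulo $p$. Finitely many $d$ are enough. Take direct sums, and pad with standard lattices so that the ranks agree. This gives $\Lambda\in S_N(K)\cap\dcl^\eq(e)$ such that $s$ is definable over any basis $\delta$ of $\Lambda/p\Lambda$. We regard $\delta$ as an element of $\GL_N(K)/(1+pM_N(\cO))$.

The bases of $\Lambda/p\Lambda$ form a right torsor under $Q_N$, and automorphisms commute with this action. So the set of conjugates of $\delta$ over $e$ is a coset of a subgroup of $Q_N$. In other words, it is an element $\delta H$ of one of the sorts $\GL_N(K)/H$, and $\delta H\in\dcl^\eq(e)$. The formula that defines $e$ from $(a,\delta)$ also defines it from $(a,\delta')$, for every conjugate $\delta'$ of $\delta$ over $e$. Hence $e$ is interdefinable with $(a,\delta H)$.
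\end{proof}

By Proposition~\ref{two}, the word ``weakly'' cannot be removed from (2) or (3) for any field with at least two $p$-adic valuations. By Corollary~\ref{weakfails}, the finiteness hypothesis cannot be removed from (2).

\subsubsection{The real case}\label{s:real}

Now let $T_0=\RCF$, so that $X$ is the space of orders of $K$. Pseudo real closed fields are defined by the same local-global principle. They form an elementary class, and they are dense in each of their real closures \cite{Pre}.

\begin{theorem}\label{real}
The theory of any formally real pseudo real closed field eliminates imaginaries in the field sort and the sorts of $\cG^\eq$.
\end{theorem}

\begin{proof}
Here $S_m(K)=\LC([m])$, so $\cP$ adds nothing to $\cG^\eq$. By Theorem~\ref{criterion}, it is enough to check ($\dagger$) and ($\star$).

For ($\dagger$), we argue as in Proposition~\ref{approx}. We may assume that $V$ is smooth. We get a finite partition of $X$ into nonempty clopen sets $B_j$, and open balls $\{g_j>0\}$ with $g_j$ a polynomial over $K$, such that for $v\in B_j$ the trace of the $j$-th ball on $V(K_v)$ is nonempty and satisfies $\varphi$. After refining the partition, $B_j=\bigcap_i\bv{b_{j,i}>0}$ with $b_{j,i}\in K^\times$. Shrink $V$ so that all the $g_j$ are invertible on it. The equations
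\[g_j(x)=y_j^2+{y'_j}^2+\sum_i b_{j,i}\,y_{j,i}^2\qquad(\text{one for each }j)\]
define a smooth geometrically irreducible variety over $V$.

At $v\in B_j$, the $j$-th quadratic form is positive definite and all the others are indefinite. So the variety has a point in every $K_v$, and hence a $K$-point. Its image $x\in V(K)$ satisfies $g_j(x)>0$ on $B_j$ for each $j$. Therefore $\bv{\varphi(x)}=X$.

By ($\dagger$), every element of $\B$ has the form $\bv{a>0}$ with $a\in K^\times$. For $a,b\in K^\times$, the local-global principle shows that $\bv{a>0}\subseteq\bv{b>0}$ if and only if $b=y_1^2+y_2^2+ay_3^2$ has a solution in $K$. With quantifier elimination, this gives ($\star$).
\end{proof}

For a bounded field with constants for an elementary subfield, every element of $\cG^\eq$ is definable over the constants, and Theorem~\ref{real} becomes the theorem of \cite{Mon}.

\end{document}
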